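\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{hypothesis}{Hypothesis}
\renewcommand{\thehypothesis}{\Alph{hypothesis}}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\newcommand{\PicO}{\Pic^{\underline{0}}}
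\newcommand{\Neron}{\operatorname{N}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Autoduality with non-reduced fibers]{The degenerate Jacobian is autodual, even for non-reduced fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{N\'eron model, compactified Jacobian, autoduality, Fourier--Mukai transform, non-reduced curve}
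\subjclass[2020]{Primary: 14H40; Secondary: 14D20, 14F08, 14K30}

\begin{abstract}
We prove autoduality for the compactified Jacobian of a numerically connected planar curve, reduced or not, in families and in every characteristic. In particular, given a regular family of curves with a section, the N\'eron model of the Jacobian is open both in a projective moduli space of sheaves and in the Picard functor of that space, and the resulting Fourier--Mukai transform is fully faithful. The moduli space may fail to be flat and is taken with a derived structure. This extends results of Arinkin, Esteves, Gagn\'e, Kass, Kleiman, Melo, Rapagnetta, and Viviani on reduced curves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
This paper is about what remains of the self-duality of a Jacobian when the curve degenerates. The Jacobian of a smooth curve is both a Picard variety and an Albanese variety, so it is its own dual: line bundles of degree $0$ on the curve correspond to algebraically trivial line bundles on the Jacobian. The correspondence is given by the Poincar\'e bundle, and Mukai showed that this bundle defines an equivalence of derived categories (\cite{Muk81}).

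Now let $X\to S$ be a family of curves over a discrete valuation ring, with $X$ regular and the generic fiber smooth. The Jacobian of the generic fiber extends in two ways: to the N\'eron model $\Neron$, which is a group but is usually not proper, and to a proper moduli space of sheaves $\bar J$. Kass proved that, when the special fiber $X_0$ is reduced and $\bar J$ is fine, $\Neron$ is the locus of line bundles in $\bar J$ (\cite{Kas13}). Under the same assumptions, Melo, Rapagnetta, and Viviani proved that the two extensions are dual to each other: the identity component of $\Neron_0$ is the identity component of the Picard scheme of $\bar J_0$ (\cite{MRV19a}).

A given curve, however, need not have any regular model with reduced special fiber, and Kass singles out non-reduced fibers as the case of greatest interest. There the geometry changes. A line bundle can specialize to a vector bundle of higher rank on a multiple component, and such sheaves can form families whose dimension exceeds the genus $g$. In Example~\ref{Example}, the special fiber of $\bar J$ has dimension at least $2g-1$. We show that duality holds nevertheless, provided that the extra components are kept and $\bar J$ is regarded as a derived scheme.

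\subsection{Main Result}
Our result on N\'eron models places no condition on the reduction type beyond the existence of a section.

\begin{theoremalpha}\label{Thm: A}
Let $S$ be the spectrum of an excellent henselian discrete valuation ring with algebraically closed residue field. Let $X\to S$ be a family of curves with a section, with $X$ regular and $X_\eta$ smooth. Write $\Neron$ for the N\'eron model of the Jacobian of $X_\eta$, and $\bar J$ for the derived compactified Jacobian of stable sheaves with Euler characteristic $1$. Then $\Neron$ is the line bundle locus of $\bar J$, and the Poincar\'e bundle on $\Neron\times_S\bar J$ has the following properties:
\begin{enumerate}
\item it defines an open immersion $\Neron\to\Pic_{\bar J/S}$ that identifies the identity components as groups;
\item it defines a fully faithful functor $D^-_{\mathrm{qc}}(\Neron)\to D_{\mathrm{qc}}(\bar J)$.
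\end{enumerate}
\end{theoremalpha}

The identification of $\Neron$ with the line bundle locus follows from Kass's argument, and we claim no novelty for it. The content of the theorem is (1) and (2). These are cases of Theorem~\ref{Thm: Main}, which treats families over a base of any dimension. For a single curve, that theorem gives the following.

\begin{theoremalpha}\label{Thm: B}
Let $X$ be a numerically connected planar curve over an algebraically closed field, and let $\bar J$ be a fine derived compactified Jacobian of $X$. Then $L\mapsto\calP_L$ identifies the generalized Jacobian $\PicO(X)$ with the identity component of the Picard functor of $\bar J$. The associated Fourier--Mukai transform is fully faithful on complexes bounded above, and $\RG(\bar J,\calP_L)=0$ for every non-trivial $L\in\PicO(X)$.
\end{theoremalpha}

A curve is numerically connected if $D\cdot D'>0$ whenever $X=D+D'$ with $D$ and $D'$ non-empty. This holds for connected reduced curves, for big and nef divisors on any smooth surface, and for the fibers in Theorem~\ref{Thm: A}. It is exactly the condition for $X$ to carry a line bundle that is stable for some polarization (Lemma~\ref{Lemma: LineBundles}).

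The derived structure is constructed in Section~\ref{Sec: Construction} from a finite projection $X\to\bP^1$. No ambient surface is needed, which matters in mixed characteristic. The underlying scheme of $\bar J$ is closed in Simpson's moduli space, and the derived structure is trivial along the sheaves of rank $1$. For reduced curves, $\bar J$ is therefore the usual compactified Jacobian.

\subsection{Past Results}
Autoduality was proved for integral curves with double points by Esteves, Gagn\'e, and Kleiman (\cite{EGK02}). Arinkin proved Theorem~\ref{Thm: B} for integral planar curves (\cite{Ari11}), and Melo, Rapagnetta, and Viviani proved it for reduced ones (\cite[Thms.~A and C]{MRV19a}). Kass treated coarse compactified Jacobians of nodal curves in characteristic $0$ (\cite{Kas17}). For reduced curves in characteristic $0$ or large characteristic, the transform extends to an equivalence (\cite{Ari13}, \cite{MRV19b}), and that equivalence is used in Toda's recent work on the Dolbeault Langlands conjecture (\cite{Tod26a}, \cite{Tod26b}). The cohomology of the structure sheaf was studied for Higgs bundles in \cite{FT13} and for linear systems on surfaces in \cite{Yua24}. Components of excess dimension were found for ribbons by Chen and Kass (\cite{CK16}).

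The proofs in \cite{Ari11} and \cite{MRV19a} pass to a versal deformation and bound the codimension of the equigeneric strata. A non-reduced curve has non-isolated singularities, and we argue differently, without deforming the curve. We add a section to the sheaf and vary the stability condition for the resulting pairs. At one extreme we find the semi-stable sheaves, and at the other the Hilbert scheme of points of $X$. Each locus added or removed on the way has virtual codimension at least $D\cdot D'$ for an associated decomposition $X=D+D'$. Its actual codimension may be $0$, but the virtual codimension is what controls local cohomology. The cohomology of $\calP_L$ can therefore be computed on the Hilbert scheme, and then on a symmetric power of $X$.

Several of these ideas are borrowed. Computing cohomology by varying the stability of pairs is due to Thaddeus (\cite{Tha94}); see \cite{PT10} and \cite{Tod23} for pairs on one-dimensional sheaves. Proposition~\ref{Prop: Stratum} is a variant of the quantization theorems of Teleman and Halpern-Leistner (\cite{Tel00}, \cite[Prop.~2.1.3]{HL20}), proved by their method. Our definition of $\bar J$ imitates Ng\^o's description of Hitchin fibers (\cite{Ngo10}). The passage from cohomology to duality follows the outline of Mukai and Arinkin.

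\subsection{Questions}
We do not extend the Poincar\'e bundle to $\bar J\times\bar J$, and so we do not obtain an equivalence of categories. What is the correct form of such an equivalence when $\bar J$ has excess dimension? Also, our results hold for every choice of the projection $X\to\bP^1$, but we do not compare the derived structures that come from different choices. Are they canonically equivalent?

\subsection{Organization}
Section~\ref{Sec: Construction} constructs $\bar J$ and computes the relevant part of its tangent complex. Section~\ref{Sec: Vanishing} proves two vanishing theorems, one for Hilbert schemes and one for unstable strata. The main theorem is proved in Section~\ref{Sec: Main}. In Section~\ref{Sec: Apps} we deduce Theorems~\ref{Thm: A} and \ref{Thm: B} and give an example.

\section*{Conventions}

\begin{convention}
The base $B=\Spec R$ is excellent and connected. The letter $k$ denotes an algebraically closed field.
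\end{convention}

\begin{convention}
A planar curve over $k$ is a connected projective scheme whose completed local rings at closed points have the form $k[[x,y]]/(\phi)$ with $\phi\neq0$. A family of planar curves is a flat projective morphism $f\colon X\to B$ whose geometric fibers are planar curves. We set $g:=1-\chi(\calO_{X_b})$.
\end{convention}

\begin{convention}
Derived schemes are built from simplicial commutative rings, and $Y^{\cl}$ is the classical truncation of $Y$. Fiber products involving derived schemes are derived, as are all operations on complexes. Over a noetherian base, a complex is almost perfect if it is bounded above with coherent cohomology.
\end{convention}

\begin{convention}
Given an action of $\Gm$ on a scheme, the attractor is the scheme of equivariant maps from $\bA^1$. Weights are normalized so that the attractor of $\Spec A$ is defined by the ideal generated by the elements of positive weight.
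\end{convention}

\section{The Derived Compactified Jacobian}\label{Sec: Construction}

Let $f\colon X\to B$ be a family of planar curves. A \textbf{projection} is a finite flat $B$-morphism $\pi\colon X\to\bP^1_B$ whose geometric fibers have embedding dimension at most $1$. If $\pi$ has degree $r$, then \'etale locally on $\bP^1_B$ we have
\begin{equation}\label{Eqn: Monogenic}
\calA:=\pi_*\calO_X\cong\calO[y]/(\phi),\qquad\text{$\phi$ monic of degree $r$.}
\end{equation}

Projections exist when $R$ is local with infinite residue field. Indeed, embed $X$ in projective space and consider pairs of linear forms on the geometric special fiber. Vanishing at a given point is a condition of codimension $2$ on the pair. So is the vanishing of the differential of their ratio on a given $2$-dimensional tangent space. A general pair thus avoids both conditions everywhere, and any lift of it to $R$ defines a projection. (Flatness holds because the fibers are Cohen--Macaulay.)

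We fix a projection $\pi$ and a relatively ample line bundle $H$.

\subsection{Subcurves}
In this subsection $B=\Spec k$. A subcurve $D\subset X$ is a closed subscheme of pure dimension $1$ without embedded points. It is determined by its cycle, and in the presentation \eqref{Eqn: Monogenic} its ideal $I_D$ is generated by a monic factor of $\phi$. The complementary factor defines the residual subcurve $D'$, whose ideal is the annihilator of $I_D$. Set
\[
D\cdot D':=\chi(\calO_D)+\chi(\calO_{D'})-\chi(\calO_X).
\]
When $X$ lies on a smooth surface, this is the intersection number.

\begin{hypothesis}\label{Hyp}
A family satisfies Hypothesis~\ref{Hyp} if its geometric fibers are numerically connected; that is, $D\cdot D'>0$ for every non-empty proper subcurve $D$ of a geometric fiber.
\end{hypothesis}

Given a sheaf $G$, write $h(G)$ for the degree of $H$ on the $1$-cycle of $G$, and $\mu(G):=\chi(G)/h(G)$ for its slope. Stability always means slope stability.

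\begin{lemma}\label{Lemma: LineBundles}
Let $D$ range over the non-empty proper subcurves of $X$.
\begin{enumerate}
\item If $L_1,L_2$ are stable line bundles of the same degree, then
\begin{equation}\label{Eqn: Narrow}
|\deg_DL_1-\deg_DL_2|<D\cdot D'\quad\text{for all $D$.}
\end{equation}
In particular, $X$ is numerically connected if it has a stable line bundle.
\item If $X$ is numerically connected, $L$ has multi-degree $0$, and $H^{2m}\otimes\omega_X^{-1}$ is ample, then $L\otimes H^m$ is stable for this polarization.
\item If $L_1,L_2$ have the same degree and satisfy \eqref{Eqn: Narrow}, then every non-zero map $L_1\to L_2$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
A line bundle $L$ is stable exactly when the numbers $\chi(L|_D)-\mu(L)h(\calO_D)$ are all positive. The numbers attached to $D$ and $D'$ have sum $D\cdot D'$, so each lies strictly between $0$ and $D\cdot D'$. This proves (1).

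Since $\omega_D=I_{D'}\otimes\omega_X$, duality gives $2\chi(\calO_D)=D\cdot D'-\deg_D\omega_X$. In (2), the slope is therefore $1/2$, and the number attached to $D$ is $\frac12D\cdot D'$.

For (3), set $L:=L_1^{-1}\otimes L_2$. A non-zero section generates a subsheaf $\calO_D\subset L$. If $D=X$, the inclusion is an equality because the Euler characteristics agree. Otherwise $\calO_D$ has finite colength in $I_{D'}\otimes L$. This is impossible, since
\[
\chi(I_{D'}\otimes L)=\chi(\calO_D)-D\cdot D'+\deg_DL<\chi(\calO_D).\qedhere
\]
\end{proof}

\subsection{Sheaves}
A flat family of pure $1$-dimensional sheaves $F$ on $X$ is the same as a vector bundle $E=\pi_*F$ on $\bP^1$ with an action of $\calA$. Let $W\to\bP^1_B$ be the affine scheme of algebra maps $\theta\colon\calA\to\operatorname{Mat}_r(\calO)$ that satisfy the \textbf{norm condition}: $\det\circ\,\theta$ and the norm of $\calA$ agree as polynomial functions on $\calA$. In the presentation \eqref{Eqn: Monogenic}, the Cayley--Hamilton theorem identifies $W$ with the scheme of matrices whose characteristic polynomial is $\phi$. Thus $W$ is locally a base change of the characteristic polynomial map $\operatorname{Mat}_r\to\bA^r$. That map is flat, so $W$ is flat over $\bP^1_B$.

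\begin{fact}\label{Fact: Sections}
Let $Z\to\bP^1_B$ be an algebraic stack of finite type with affine diagonal. The derived stack of sections of $Z$ is algebraic and locally almost of finite presentation over $B$. Its tangent complex at a section $\sigma$ is $\RG(\bP^1,\sigma^*T_{Z/\bP^1})$, provided the cotangent complex of $Z/\bP^1$ is perfect.
\end{fact}
\begin{proof}
The stack of sections is a fiber of $\operatorname{Map}(\bP^1,Z)\to\operatorname{Map}(\bP^1,\bP^1)$, so this follows from the corresponding statements for mapping stacks (\cite[Sect.~5.1]{HLP23}).
\end{proof}

\begin{definition}
Fix an integer $\chi$. We define $\fM$ to be the derived stack of sections of $[W/\GL_r]\to\bP^1_B$ whose associated vector bundle $E$ has Euler characteristic $\chi$. We write $\fM^{\sst}\subset\fM$ for the open substack of semi-stable sheaves.
\end{definition}

The formation of $\fM$ commutes with base change. Its truncation is closed in the stack of pure sheaves, and its geometric points are the pure sheaves that have the same cycle as $X_b$. Tensoring with $H$ preserves stability and increases $\chi$, so we lose no moduli spaces by assuming from now on that
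\[
\chi>0.\qquad\text{We set } n:=\chi+g-1\geq g.
\]

Suppose that every geometric point of $\fM^{\sst}$ is stable. This is automatic for $\chi=1$, where both conditions say that every proper subsheaf has Euler characteristic at most $0$. The scalars in $\GL_r$ act trivially on $W$, so $B\Gm$ acts on $\fM^{\sst}$. We call the quotient $\bar J$ a \textbf{fine derived compactified Jacobian}. The map $\fM^{\sst}\to\bar J$ is a $\Gm$-gerbe. Semi-stable sheaves with given Hilbert polynomial have a projective moduli space, and the stack of stable sheaves is a $\Gm$-gerbe over an open subscheme of it (\cite[Thm.~1.21]{Sim94}, \cite[Thm.~4.1]{Lan04}). Hence $\bar J^{\cl}$ is a projective $B$-scheme, and $\bar J$ is a derived scheme.

Given a line bundle $L$ of fiber-wise degree $0$ on $X$, define a line bundle $\calP_L$ on $\fM$ by
\[
\calP_L|_F:=\det\RG(F\otimes L)\otimes\det\RG(F)^{-1}\otimes\det\RG(L)^{-1}\otimes\det\RG(\calO_X).
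\]
Scalar automorphisms of $F$ act trivially on it, so it descends to $\bar J$ and has the same cohomology there. If $F=F_1\oplus F_2$ and $F_1$ has cycle $D$, then scaling $F_1$ acts on $\calP_L|_F$ with weight $\pm\deg_DL$.

Intersection numbers enter through the next lemma.

\begin{lemma}\label{Lemma: Tangent}
Let $F_1\oplus F_2$ be a geometric point of $\fM$, with $F_i\neq0$ of cycle $D_i$, and let $\Gm$ scale one summand. The tangent complex of $\fM/B$ at this point has weights $-1,0,1$. Each of the parts of weight $\pm1$ lies in degrees $[-1,1]$ and has Euler characteristic $D_1\cdot D_2$.
\end{lemma}
\begin{proof}
Set $E_i:=\pi_*F_i$ and $\calA_i:=\pi_*\calO_{D_i}=\calA/I_i$. Locally $I_i=(\phi_i)$, where $\phi_i$ is the characteristic polynomial of $y$ on $E_i$, so $E_i$ is an $\calA_i$-module.

The pullback of the tangent complex of $[W/\GL_r]$ is locally
\[
\End E\to\End E\to\calO^r
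\]
in degrees $-1,0,1$, and the last term has weight $0$. The two parts of non-zero weight are symmetric, so consider the one belonging to $\calH:=\mathcal{H}om(E_2,E_1)$. It is a two-term complex of vector bundles. The term in degree $0$ consists of first-order deformations of $\theta$, which are derivations, and evaluation at $y$ identifies it locally with $\calH$. As a derivation is determined by its value at $y$, this part is globally
\[
\calH\to\mathcal{D}er(\calA,\calH)\qquad\text{in degrees $-1,0$.}
\]
The claim about degrees follows.

Let $I_\Delta$ be the kernel of $\calA\otimes\calA\to\calA$ and set $\calD:=\calA_1\otimes_\calA I_\Delta\otimes_\calA\calA_2$. Locally $I_\Delta$ is generated by $y-z$, whose annihilator is generated by
\[
\frac{\phi(y)-\phi(z)}{y-z}=\phi_1(y)\frac{\phi_2(y)-\phi_2(z)}{y-z}+\phi_2(z)\frac{\phi_1(y)-\phi_1(z)}{y-z}.
\]
This element vanishes in $\calA_1\otimes\calA_2$. Hence $\calD$ is a line bundle on the curve $D_1\times_{\bP^1}D_2$, and $\mathcal{D}er(\calA,\calH)=\calH\otimes\calD^{-1}$. On that curve, $\calH$ has the same cycle as $\calA_1\otimes\calA_2$, because $E_i$ and $\calA_i$ have the same composition factors at the generic point of $\bP^1$. The Euler characteristic we want is thus
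\[
\chi(\calH\otimes\calD^{-1})-\chi(\calH)=\chi(\calA_1\otimes\calA_2)-\chi(\calD).
\]
Apply $-\otimes_\calA\calA_2$ to $0\to\calA_1\otimes_\calA I_\Delta\to\calA_1\otimes\calA\to\calA_1\to0$. We find that $\calD\to\calA_1\otimes\calA_2$ has cokernel $\calA/(I_1+I_2)$ and kernel $\operatorname{Tor}_1^\calA(\calA_1,\calA_2)=I_1\cap I_2$. The map $\calA\to\calA_1\oplus\calA_2$ has the same kernel and cokernel, so the difference above equals $D_1\cdot D_2$.
\end{proof}

The part of weight $0$ can have cohomology in degree $2$. For this reason we never assume that $\fM$ is quasi-smooth or that its structure sheaf is bounded.

\subsection{Pairs}
Let $\fP\to\fM$ be the derived stack of pairs $(F,s)$ with $s$ a section of $F$. It is the stack of sections of $[(W\times\bA^r)/\GL_r]$, and it is the relative spectrum of $\Sym(\RG(F)^\vee)$ over $\fM$. Let $\fP_\infty\subset\fP$ be the open substack where $s\colon\calO_X\to F$ is generically surjective on fibers. Since the two sheaves have the same cycle, it is equivalent to ask that $s$ be injective on fibers.

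\begin{lemma}\label{Lemma: Hilb}
The derived stack $\fP_\infty$ is the classical Hilbert scheme $\Hilb^n(X/B)$, which is flat over $B$. The pullback of $\calP_L$ to it is the norm of $L$ along the universal subscheme.
\end{lemma}
\begin{proof}
Over a classical base, the dual of $s$ is a fiber-wise injection $E^\vee\to\calA^\vee$ with flat cokernel of length $n$. The $\calA$-module $\calA^\vee$ is invertible, so this is the same as a subscheme $Z$ of length $n$. The norm condition is automatic, because $E$ agrees with $\calA$ on a fiber-wise dense open set. This identifies the truncation. The cokernel $C$ of $s$ is, locally on the base, isomorphic to the linear dual of $\calO_Z$. Hence $\calP_L=\det f_*(C\otimes L)\otimes\det(f_*C)^{-1}$ is the norm of $L|_Z$.

The punctual Hilbert scheme of length $m$ of a smooth surface has dimension $m-1$ (\cite{Iar77}). Stratifying by the number of points in the support shows that the fibers of $\Hilb^n(X/B)$ have dimension at most $n$. It is therefore enough to prove that $\fP_\infty\to B$ is quasi-smooth of virtual dimension $n$: its local equations then form a regular sequence on each fiber.

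At a geometric point, the tangent complex is the cohomology of a complex on $\bP^1$ that is locally
\[
\End E\to\End E\oplus E\to\calO^r
\]
in degrees $-1,0,1$. This is the pullback of the tangent complex of the map $[(\operatorname{Mat}_r\times\bA^r)/\GL_r]\to\bA^r$, which is an isomorphism on the locus where the vector is cyclic. So our complex has torsion cohomology, and its hypercohomology lies in degrees at most $1$.

Its Euler characteristic is the total order of vanishing of the canonical rational section of its determinant, and locally that determinant is $\det E$. The canonical section is a constant multiple of $s\wedge ys\wedge\dots\wedge y^{r-1}s$, since universally their ratio is a unit on $\bA^r_k$. The order of vanishing is thus the length of $E/\calA s$, which is $n$.
\end{proof}

\begin{corollary}\label{Cor: Classical}
The stack $\fM$ is classical along the sheaves of rank $1$, that is, the generically invertible sheaves. There it is the usual moduli stack of such sheaves.
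\end{corollary}
\begin{proof}
After tensoring with a power of $H$, such a sheaf has $H^1=0$ and is generically generated by one section. It then lies in the image of the smooth locus of $\fP_\infty\to\fM$. The norm condition is automatic, as before.
\end{proof}

\section{Two Vanishing Theorems}\label{Sec: Vanishing}

\subsection{Hilbert Schemes}
In this subsection $B=\Spec k$. Let $X^{(n)}:=X^n/S_n$, and let $\rho\colon\Hilb^n(X)\to X^{(n)}$ be the Hilbert--Chow morphism. A line bundle $L$ on $X$ induces a line bundle $L^{(n)}$ on $X^{(n)}$. Its pullback to $X^n$ is $L^{\boxtimes n}$, and its pullback under $\rho$ is the norm of $L$ (\cite[Sect.~6.3]{Del73}).

\begin{proposition}\label{Prop: HilbertChow}
We have $\mathrm{R}\rho_*\calO=\calO_{X^{(n)}}$.
\end{proposition}
\begin{proof}
The statement is local on $X^{(n)}$. Near any finite set of points of $\bP^1$ we can choose a coordinate $x$ and a generator $y$ of $\calA$, and we can rescale $y$ to clear denominators. So we may replace $X$ with the affine plane curve defined by
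\[
\phi=y^r+a_{r-1}(x)y^{r-1}+\dots+a_0(x).
\]
We will compare $\Hilb^n(X)$ with the zero locus of a vector field, in the manner of Carrell and Lieberman (\cite{CL73}).

\emph{Step 1.} Let $Q$ be the smooth Quot scheme of length $n$ quotients of the $k[x]$-module $k[x]^r$. We claim that $H^q(Q,\Omega^p)=0$ for $q>p$.

Let $\Gm$ act with distinct weights on the $r$ summands. The scheme $Q$ is the preimage of $(\bA^1)^{(n)}$ in the corresponding projective Quot scheme of $\bP^1$. It therefore has a filtration by closed subsets whose strata are the attractors $Y$ of the fixed components (\cite{BB73}, \cite{BB76}). The fixed components are products of symmetric powers of $\bA^1$, so each $Y$ is smooth and affine.

If $Y$ has codimension $c$ and normal bundle $\nu$, then the local cohomology of $\Omega^p$ along $Y$ is concentrated in degree $c$. It is filtered by the spaces of sections of
\[
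(\Sym^m\nu^\vee)^\vee\otimes\det\nu\otimes{\textstyle\bigwedge^i}\nu^\vee\otimes\Omega_Y^{p-i}.
\]
These have weights $\leq0$, and weights $<0$ unless $i=c$. So for $q>p$ all weights of $H^q(Q,\Omega^p)$ are negative. The inverse action shows that they are all positive, and the claim follows.

\emph{Step 2.} We prove that $H^i(\Hilb^n(X),\calO)=0$ for $i>0$. A point of $Q$ is an $n$-dimensional vector space $V$ with an operator $\alpha$ and vectors $v_0,\dots,v_{r-1}$ that generate $V$ under $\alpha$. The tangent bundle is the cokernel of the subbundle
\[
\End V\to\End V\oplus V^r,\qquad\beta\mapsto([\beta,\alpha],\beta v_0,\dots,\beta v_{r-1}).
\]
Put $v_r:=-\sum a_i(\alpha)v_i$, and let $\xi$ be the vector field given by $(0,v_1,\dots,v_r)$. Let $Z$ be its derived zero locus. The Koszul complex of $\xi$ has $\Omega^p$ in degree $-p$, so Step~1 gives $H^i(Z,\calO)=0$ for $i>0$.

We can also describe $Z$ as the derived locus in the total space of $\End V$ where $[\beta,\alpha]=0$ and $\beta v_i=v_{i+1}$ for $0\leq i<r$. Use the equations with $i<r-1$ to eliminate $v_1,\dots,v_{r-1}$. This presents $Z$ as the derived locus
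\[
[\beta,\alpha]=0,\qquad\phi(\alpha,\beta)v=0
\]
in the smooth scheme of quadruples $(V,\alpha,\beta,v)$ such that $v$ generates $V$ under $\alpha$ and $\beta$. (The two generation conditions agree on the zero set.)

As in \cite[Ch.~2]{Nak99}, introduce a new variable $j\in V^\vee$ and rewrite the equations as
\[
[\beta,\alpha]+v\otimes j=0,\qquad j=0,\qquad\phi(\alpha,\beta)v=0.
\]
The first equation is transverse. Indeed, an endomorphism orthogonal to the image of its differential commutes with $\alpha$ and $\beta$ and kills $v$, so it is zero. Its zero scheme is thus smooth of dimension $2n$. The locus $j=0$ in it is $\Hilb^n(\bA^2)$, which is smooth of the same dimension, hence open and closed.

Consequently $Z$ is the derived zero locus in $\Hilb^n(\bA^2)$ of the section $(0,\phi v)$ of $V^\vee\oplus V$. The section $\phi v$ is regular and defines $\Hilb^n(X)$, by the dimension bound in Lemma~\ref{Lemma: Hilb}. So $\RG(\Hilb^n(X),\calO)$ is a direct summand of $\RG(Z,\calO)$, and the vanishing follows.

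\emph{Step 3.} It remains to identify $H^0$. Let $T$ be the affine space of all $\phi$ with $\deg a_i\leq m$, for some large $m\geq n$, and let $\mathcal X\to T$ be the universal curve. The relative Hilbert scheme is flat over $T$, being cut out by a fiber-wise regular section. The relative symmetric power is flat and commutes with base change, since $\calO(\mathcal X)$ is free over $\calO(T)$. By Step~2 and Nakayama's lemma, $\mathrm R^i\rho_*\calO=0$ for $i>0$ in this family.

The smooth curves form a dense open set $T^\circ\subset T$, over which $\rho$ is an isomorphism. The fiber power $\mathcal X^n_T$ is a complete intersection. It is smooth over $T^\circ$. It is also smooth where the $n$ points have distinct $x$-coordinates, because such points impose independent conditions on $a_0$. What remains has codimension at least $2$. So $\mathcal X^n_T$ is normal, and so is its quotient by $S_n$. The finite algebra $\rho_*\calO$ is torsion-free over $T$ and equals $\calO$ over $T^\circ$, hence equals $\calO$. Base change completes the proof.
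\end{proof}

\begin{lemma}\label{Lemma: Sym}
Let $L$ have degree $0$, and recall that $n\geq g$. If $H^0(L)=0$, then $\RG(X^{(n)},L^{(n)})=0$. If $h^0(\calO_X)=1$, then $h^i(X^{(n)},\calO)=\binom gi$ for all $i$.
\end{lemma}
\begin{proof}
Write $\pi_*L=\bigoplus\calO(d_i)$. The direct image of $L^{(n)}$ on $(\bP^1)^{(n)}=\bP^n$ is the sheaf of invariants of $(\pi_*L)^{\boxtimes n}$, so
\[
\RG(X^{(n)},L^{(n)})=\bigoplus_{n_1+\dots+n_r=n}\ \bigotimes_i\RG(\bP^{n_i},\calO(d_i)).
\]
For $d<0$, the complex $\RG(\bP^m,\calO(d))$ lies in degree $m$ and has dimension $\binom{-d-1}m$. In the first case, all $d_i$ are negative and $\sum(-d_i-1)=g-1$, so the total dimension is $\binom{g-1}n=0$. In the second case, one $d_i$ is zero, and the others are negative with $\sum(-d_i-1)=g$.
\end{proof}

\subsection{Unstable Strata}
We now give a numerical condition under which a stratum can be removed without changing cohomology. The setting is as follows.
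\begin{itemize}
\item $Q$ is a separated derived scheme, almost of finite presentation over $B$, with an action of $\GL_N$. We set $\fX:=[Q/\GL_N]$.
\item $\lambda\colon\Gm\hookrightarrow\GL_N$ is a subgroup, and $P$ is its attractor under conjugation. Every $\lambda$-fixed point of $Q$ has a $\lambda$-stable affine neighborhood.
\item $Y$ is a $P$-stable, open and closed subscheme of the attractor of $Q^{\cl}$, and $\GL_N\times^PY\to Q^{\cl}$ is a closed immersion. We set $\fS:=[Y/P]\subset\fX$.
\end{itemize}

\begin{proposition}\label{Prop: Stratum}
Let $\calN$ be a line bundle on $\fX$. Assume the following at every fixed point $z\in Y$:
\begin{enumerate}
\item the positive-weight part of the cotangent complex $\mathbb L_{\fX/B}\otimes k(z)$ has weight $1$ and lies in homological degrees $0$ and $1$, with dimensions $a$ and $b$ respectively;
\item the weight $w$ of $\calN|_z$ satisfies $|w|<a-b$.
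\end{enumerate}
Then $\RG(\fX,\calN)\to\RG(\fX\setminus\fS,\calN)$ is an isomorphism.
\end{proposition}
\begin{proof}
\emph{Step 1: a chart.} Fix $z$ and a stable affine neighborhood of it. We may shrink this neighborhood to avoid any stable closed set not containing $z$, by inverting a function of weight $0$. The attractor of the neighborhood is open in the attractor of $Q^{\cl}$. So after shrinking, $Y$ is defined by the ideal $I$ generated by the functions of positive weight.

Shrinking again, lift the coordinates on the big cell of $\GL_N/P$ from $\GL_N\times^PY$ to homogeneous functions on the neighborhood. Let $\Spec A$ be their derived zero locus. The map $\Spec A\to\fX$ is smooth near $z$, and the preimage of $\fS$ is defined by $I$. The relative cotangent space at $z$ is $(\operatorname{Lie}P)^\vee$, which has weights $\leq0$. Hence (1) holds for $\mathbb L_{A/R}\otimes k(z)$ as well.

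\emph{Step 2: local weights.} Invert all elements of weight $0$ that do not vanish at $z$. Then $\pi_0A$ has a unique maximal homogeneous ideal $\fm$. We claim that the local cohomology $\RG_I(A)$ has weights $\leq b-a$.

Choose $x_1,\dots,x_a$ of weight $1$ lifting a basis of the positive part of $\fm/\fm^2$, and let $A'$ be the derived quotient of $A$ by them. The cotangent space of $\pi_0A'$ has weights $\leq0$. By Krull's intersection theorem, so does $\pi_0A'$. Thus $I=(x_1,\dots,x_a)$.

The positive part of $\mathbb L_{A'}\otimes k(z)$ has dimension $b$ and lies in homological degree $1$. We use two standard facts. First, a non-positively graded simplicial ring has non-positively graded cotangent complex. Second, for a simplicial ring $C$ and $i\geq1$, we have
\begin{equation}\label{Eqn: Hurewicz}
H_{i+1}(\mathbb L_{\tau_{<i}C/C}\otimes k(z))=\pi_iC\otimes k(z).
\end{equation}
With $i=1$, these show that a basis of the positive part lifts to $b$ elements of $\pi_1A'$ of weight $1$. They define a map to $A'$ from the free simplicial ring $\Lambda$ on $\bZ^b[1]$, whose homotopy groups are $\pi_j\Lambda=\bigwedge^j\bZ^b$, in weight $j$.

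Set $A'':=A'\otimes_\Lambda\bZ$. Then $\pi_0A''$ and $\mathbb L_{A''}\otimes k(z)$ have weights $\leq0$. Induction on $i$, using \eqref{Eqn: Hurewicz} and the graded Nakayama lemma, shows that every $\pi_iA''$ has weights $\leq0$. The Postnikov filtration of $\Lambda$ induces a finite filtration of $A'$ with graded pieces $A''\otimes\bigwedge^j\bZ^b[j]$. So $A'$ has weights $\leq b$.

The derived quotient of $A$ by $x_1^m,\dots,x_a^m$ is an iterated extension of shifts of $A'$, and it has weights $\leq b+a(m-1)$. Its $A$-dual is the same complex with weights lowered by $am$, up to a shift in degree. The colimit of these duals is $\RG_I(A)$, which proves the claim. By (2), all weights of $\RG_I(\calN)$ are negative.

\emph{Step 3: globalization.} Let $\calK$ be the complex of local cohomology sheaves of $\calN$ along $\fS$. We must show that $\RG(\fX,\calK)=0$. The complex $\calK$ is bounded above and is the limit of its bounded truncations, so it is enough to treat each of its cohomology sheaves. Each is a union of coherent subsheaves, and these are finitely filtered by sheaves on $\fS$.

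Let $\calG$ be one of the resulting subquotients, viewed as a $P$-equivariant coherent sheaf on $Y$. By Step~2, every fixed point has a stable affine neighborhood in $Y$ on which functions have weights $\leq0$ and sections of $\calG$ have weights $<0$. These neighborhoods cover $Y$, because every point has a limit, and their intersections have the same properties. So $H^*(Y,\calG)$ has negative weights.

Finally, compute $\RG(\fS,\calG)$ by descent along $[Y/\Gm]\to[Y/P]$. The $j$-th term of the \v Cech nerve contributes the weight $0$ part of
\[
H^*(Y,\calG)\otimes\calO(P/\lambda(\Gm))^{\otimes j}.
\]
On $\calO(P/\lambda(\Gm))\subset\calO(P)$, left translation by $\lambda$ agrees with conjugation, so the weights are $\leq0$. Every term therefore vanishes.
\end{proof}

\section{The Main Theorem}\label{Sec: Main}

We first transfer cohomology from sheaves to the Hilbert scheme. Strictly semi-stable sheaves are allowed in this step.

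\begin{definition}
A line bundle $\calN$ on $\fM$ is \textbf{small} if scalar automorphisms act trivially on it and if, at each geometric point $F_1\oplus F_2$ as in Lemma~\ref{Lemma: Tangent}, scaling one summand acts with a weight $w$ that satisfies $|w|<D_1\cdot D_2$.
\end{definition}

\begin{proposition}\label{Prop: WallCrossing}
If $\calN$ is small, then there is an isomorphism
\[
\RG(\fM^{\sst},\calN)\cong\RG(\Hilb^n(X/B),\calN).
\]
It is a composition of pullback maps and their inverses, so it is compatible with base change and with products of sections.
\end{proposition}
\begin{proof}
Set $\mu_0:=\chi/h(\calO_X)>0$. For a real number $t\geq\mu_0$, set $\delta(G):=\chi(G)-t\,h(G)$. Let $\fP_t\subset\fP$ consist of the pairs $(F,s)$ such that
\begin{itemize}
\item[(a)] $\delta(G)\leq0$ for every subsheaf $G\subset F$;
\item[(b)] $\delta(G)\geq0$ for every quotient $F\to G$ that kills $s$.
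\end{itemize}
These conditions are open, because Quot schemes are proper and pure quotients of bounded slope form a bounded family.

The numbers $\chi(\calO_D)$ are bounded below, as $\pi_*\calO_D$ is a quotient bundle of $\calA$. A non-zero section of $E(-m)$ generates a subsheaf $\calO_D\otimes\pi^*\calO(m)$ of $F$, so (a) bounds $m$ from above. Only finitely many splitting types of $E$ can therefore occur, and $\fP_t$ is quasi-compact.

\emph{The two extremes.} For $t=\mu_0$, the stack $\fP_t$ is the preimage of $\fM^{\sst}$. The summands $\Sym^i(\RG(F)^\vee)\otimes\calN$ with $i>0$ have non-zero scalar weight, hence no cohomology. So $\RG(\fM^{\sst},\calN)=\RG(\fP_{\mu_0},\calN)$.

For large $t$ we have $\fP_t=\fP_\infty$. Indeed, on $\fP_\infty$ condition (b) is trivial, and (a) holds because subsheaves have $\chi(G)\leq h^0(\calO_X)+n$. Off $\fP_\infty$, the quotient of $F$ by the saturation of $\calO_Xs$ is pure and non-zero, and its Euler characteristic is bounded above. This violates (b).

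Slopes lie in a discrete set, so $\fP_t$ changes at only finitely many values of $t$, and $\fP_{t\pm\epsilon}\subset\fP_t$ for small $\epsilon>0$. By Lemma~\ref{Lemma: Hilb}, it is enough to show that restriction from $\fP_t$ to $\fP_{t+\epsilon}$ and, for $t>\mu_0$, to $\fP_{t-\epsilon}$ preserves the cohomology of $\calN$.

\emph{The strata.} Call a quotient as in (b), or a subsheaf as in (a), critical if $\delta(G)=0$. A pair in $\fP_t$ lies outside $\fP_{t+\epsilon}$ exactly when it has a non-zero critical quotient. It lies outside $\fP_{t-\epsilon}$ exactly when it has a non-zero critical subsheaf. We refer to these as the first and second cases.

Critical quotients are pure and critical subsheaves are saturated. Additivity of $\delta$, applied to the sum and intersection of two subsheaves, shows that there is a largest critical $G$ in each case. It gives an exact sequence
\begin{equation}\label{Eqn: Filtration}
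0\to F_1\to F\to F_2\to0,
\end{equation}
with $G=F_2$ and $s\in H^0(F_1)$ in the first case, and $G=F_1$ in the second.

Subsheaves of $G$ have $\delta\leq0$ and quotients of $G$ have $\delta\geq0$. By maximality, non-zero quotients of $F_1/\calO_Xs$ have $\delta>0$ in the first case, and non-zero subsheaves of $F_2$ have $\delta<0$ in the second. This has two consequences:
\begin{itemize}
\item[(i)] the split pair $F_1\oplus F_2$, with the induced section in the summand other than $G$, lies in $\fP_t$ and has the same largest critical $G$;
\item[(ii)] $\Hom(F_1/\calO_Xs,F_2)=0$ in the first case, and $\Hom(F_1,F_2)=0$ in the second.
\end{itemize}

The function $h(G)$ is upper semi-continuous and bounded. Fix $c>0$, and let $\fX\subset\fP_t$ be the open substack where $h(G)\leq c$. Over $\fX^{\cl}$, form the relative Quot scheme of sequences \eqref{Eqn: Filtration} in which $G$ is critical and $h(G)=c$. It is proper, injective on geometric points by maximality, and unramified by (ii). So it is a closed substack. It is a finite disjoint union of pieces $\fS$ on which the rank of $\pi_*G$ is constant. By descending induction on $c$, it is enough to show that these pieces can be removed one at a time. We check that Proposition~\ref{Prop: Stratum} applies.

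Choose $m$ such that every bundle $E$ occurring in $\fP_t$ is $m$-regular, and let $Q\to\fX$ be the frame bundle of $H^0(E(m))$. Then $Q^{\cl}$ is, equivariantly, open in a scheme that is affine over an open part of a Quot scheme of $\bP^1_B$. In particular, it is separated and its fixed points have stable affine neighborhoods.

By (i), the sequence \eqref{Eqn: Filtration} induces a two-step filtration of $H^0(E(m))$. Let $\lambda$ scale the block of coordinates belonging to $G$ and fix the other block, with the sign for which an extension with an adapted frame flows to the split pair. By the Rees construction, the attractor of $\lambda$ parameterizes filtered pairs with an adapted frame whose associated graded pair lies in $\fX$. The norm condition is unaffected by passing to the associated graded. The adapted frames over $\fS$ thus form an open and closed subscheme $Y$ of the attractor, and $\fS=[Y/P]$.

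\emph{The weights.} At a split pair, the tangent complex of $\fP$ is an extension of that of $\fM$ by $\RG(F)$. The positive part of the cotangent complex is dual to the repelling part of the tangent complex. The repelling part consists of one of the two complexes in Lemma~\ref{Lemma: Tangent}, together with $\RG(G)$ in the first case. So condition (1) of Proposition~\ref{Prop: Stratum} holds, and
\[
a-b=\begin{cases}D_1\cdot D_2+\chi(G)&\text{in the first case,}\\ D_1\cdot D_2&\text{in the second case.}\end{cases}
\]
Since $\chi(G)=tc>0$ and $\calN$ is small, condition (2) holds. We have assumed here that $G\neq F$. The equality $G=F$ occurs only in the first case, with $t=\mu_0$ and $s=0$. Then $a-b=\chi>0$ and $w=0$, so the proposition again applies.
\end{proof}

Assume now that $f$ satisfies Hypothesis~\ref{Hyp} and has a section, not necessarily contained in the smooth locus. By Lemma~\ref{Lemma: LineBundles}(3), the fibers have $h^0(\calO)=1$. So $\Pic_{X/B}$ is a smooth algebraic space of relative dimension $g$, and it carries a universal line bundle rigidified along the section.

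Call an open subspace $U$ of the degree $0$ part of $\Pic_{X/B}$ \textbf{narrow} if it is a quasi-compact separated scheme and any two line bundles in the same geometric fiber of $U$ satisfy \eqref{Eqn: Narrow}. By Lemma~\ref{Lemma: LineBundles}(1), the stable line bundles of a given degree form a narrow subspace once translated to degree $0$. By Lemma~\ref{Lemma: LineBundles}(2), the group $\PicO$ of line bundles of multi-degree $0$ is narrow.

Let $\bar J$ be a fine derived compactified Jacobian. The bundles $\calP_L$ form the \textbf{Poincar\'e bundle} $\calP$ on $U\times_B\bar J$. We write $\Pic_{\bar J/B}$ for the functor $T\mapsto\Pic(\bar J_T)/\Pic(T)$ on noetherian $B$-schemes.

\begin{theorem}\label{Thm: Main}
Let $f\colon X\to B$ be a family of planar curves that has a projection and a section and satisfies Hypothesis~\ref{Hyp}. Let $\bar J$ be a fine derived compactified Jacobian, and let $U$ be narrow. Write $p$ for any projection with fiber $\bar J$.
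\begin{enumerate}
\item Let $\calP_1,\calP_2$ be the two pullbacks of $\calP$ to $U\times_BU\times_B\bar J$. The complex $\calK:=\mathrm Rp_*(\calP_1^{-1}\otimes\calP_2)$ is perfect, and the section $1$ over the diagonal induces an isomorphism $\calK^\vee\cong\calO_\Delta$.
\item The map $U\to\Pic_{\bar J/B}$ given by $L\mapsto\calP_L$ is an open immersion. For $U=\PicO$, it is a homomorphism, and on each geometric fiber its image is the group of algebraically trivial line bundles.
\item The functor $\Phi\colon D^-_{\mathrm{qc}}(U)\to D_{\mathrm{qc}}(\bar J)$ with kernel $\calP$ is fully faithful.
\end{enumerate}
\end{theorem}
\begin{proof}
The truncation of $\bar J$ is proper and the homotopy sheaves of $\calO_{\bar J}$ are coherent. Hence $\mathrm Rp_*$ takes perfect complexes to almost perfect ones. It also commutes with base change.

(1) Let $\Spec k\to B$ be a geometric point, let $T$ be $\Spec k$ or $\Spec k[\varepsilon]$, and let $L_1,L_2\in U(T)$. The bundle $\calP_{L_1}^{-1}\otimes\calP_{L_2}$ is small, by \eqref{Eqn: Narrow}. Proposition~\ref{Prop: WallCrossing}, Lemma~\ref{Lemma: Hilb}, and Proposition~\ref{Prop: HilbertChow} give
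\begin{equation}\label{Eqn: Key}
\RG(\bar J_T,\calP_{L_1}^{-1}\otimes\calP_{L_2})\cong\RG\bigl(X_T^{(n)},(L_1^{-1}\otimes L_2)^{(n)}\bigr).
\end{equation}
By Lemmas~\ref{Lemma: LineBundles}(3) and \ref{Lemma: Sym}, the fibers of $\calK$ vanish off the diagonal, and on the diagonal they have dimension $\binom gi$ in degree $i$. So $\calK$ is perfect. Near a point of the diagonal it is a complex $K^0\to\dots\to K^g$ of free modules, with $K^0$ of rank $1$.

It is enough to check that $\calK^\vee\to\calO_\Delta$ is an isomorphism on each geometric fiber $\{L_1\}\times U_k$. The local ring $(\calO,\fm)$ of this fiber at $L_1$ is regular of dimension $g$. Over it, $\calK^\vee$ is a free complex of length $g$ with homology of finite length. By the acyclicity lemma, it is a resolution of $\calO/I$, where $I$ is generated by the entries of $K^0\to K^1$.

We must show that $I=\fm$. Let $L_2\in U(k[\varepsilon])$ be a tangent vector on which $I$ vanishes, and set $L:=L_1^{-1}\otimes L_2$. The section $1$ lifts to a section of $\calP_{L_1}^{-1}\otimes\calP_{L_2}$. By \eqref{Eqn: Key}, it lifts to a section of $L^{(n)}$, so $L^{(n)}$ is trivial. We may assume $g\geq1$. Pulling back along $x\mapsto(x,x_0,\dots,x_0)$ shows that $L$ is trivial. The tangent vector is therefore zero, and $I=\fm$.

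(2) Let $\calN$ be a line bundle on $\bar J_T$. Let $Z\subset T\times_BU$ be the subfunctor on which $\calN$ and $\calP$ are isomorphic locally on the base. By (1), the complex $\mathrm Rp_*\calO$ lies in non-negative degrees and has $H^0=\calO$, after any base change. So $Z$ is the fiber product of $T$ and $U$ over $\Pic_{\bar J/B}$, and we must show that $Z\to T$ is an open immersion.

Let $z=(t,L)$ be a geometric point of $Z$, and set $\calK':=\mathrm Rp_*(\calN^{-1}\otimes\calP)$. The restriction of $\calK'$ to $\{t\}\times U$ is the complex studied in (1). So near $z$, it is again a free complex $K^0\to\dots\to K^g$ with ranks $\binom gi$. The $g$ entries of $K^0\to K^1$ define a subscheme $Z'$ that is \'etale over $T$ at $z$.

A trivialization of $\calN^{-1}\otimes\calP$ gives a generator of $K^0$ that lies in the kernel of the differential, so $Z\subset Z'$ near $z$. Conversely, a generator of $K^0$ gives a section of $\calN^{-1}\otimes\calP$ over $Z'$. This section is nowhere zero on the fiber over $z$, and by properness it is nowhere zero on nearby fibers. Thus $Z=Z'$ near $z$, and $Z\to T$ is \'etale. It is injective on geometric points, because $\calK$ vanishes off the diagonal. So it is an open immersion.

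Now take $U=\PicO$. The bundle $\calP_{L_1\otimes L_2}\otimes\calP_{L_1}^{-1}\otimes\calP_{L_2}^{-1}$ and its inverse are small, and they are trivial on the Hilbert scheme. By Proposition~\ref{Prop: WallCrossing}, mutually inverse trivializations there correspond to sections on $\bar J$ with product $1$. So $L\mapsto\calP_L$ is a homomorphism. On a geometric fiber, the image is a connected open subgroup. Its cosets are open as well, so it contains every algebraically trivial line bundle.

(3) We show that $\RHom(M_1,M_2)\to\RHom(\Phi M_1,\Phi M_2)$ is an isomorphism whenever $M_2$ is bounded above. We argue directly, as Serre duality is not available on $\bar J$.

The functor $\Phi$ preserves colimits. Using \v Cech resolutions, we reduce to the case $M_1=j_{1*}\calO$ and $M_2=j_{2*}M$. Here $j_i\colon U_i=\Spec R_i\to U$ are affine open subschemes, and $M$ is a complex of $R_2$-modules that is bounded above. The $R$-module $R_1$ is flat and countably presented, so it has projective dimension at most $1$. Hence $M':=\RHom_R(R_1,M)$ is a complex of $R_1\otimes_RR_2$-modules that is bounded above. Let $q\colon U_1\times U_2\times\bar J\to U_2\times\bar J$ be the projection. By adjunction and base change,
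\begin{align*}
\RHom(M_1,M_2)&=\RHom(\calO_\Delta,M'),\\
\RHom(\Phi M_1,\Phi M_2)&=\RHom\bigl(q_*(\calP_1\otimes\calP_2^{-1}),p^*M\bigr).
\end{align*}
The map between them factors as
\[
\RHom(\calO_\Delta,M')\to\RHom(\calG,p^*M')\to\RHom(q_*\calG,p^*M),
\]
with $\calG=\calP_1\otimes\calP_2^{-1}$. The first arrow comes from restricting $\calG$ to the diagonal, and the second from the evaluation map $M'\to M$. The middle term is $\calK\otimes M'$, so the first arrow is an isomorphism by (1).

The second arrow is defined for any perfect $\calG$, and we claim that it is always an isomorphism. The category $D_{\mathrm{qc}}(\bar J)$ is compactly generated by perfect complexes (\cite{Toe12}), and $U_1\times U_2\times\bar J$ is affine over $\bar J$. So we may assume that $\calG$ is the pullback of a perfect complex $\calG_0$ on $\bar J$. With $C:=\RG(\bar J,\calG_0^\vee)$, the arrow becomes
\[
C\otimes_R\RHom_R(R_1,M)\to\RHom_R(R_1,C\otimes_RM).
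\]
This is an isomorphism for perfect $C$. It is also one for almost perfect $C$: since $M$ is bounded above and $R_1$ has finite projective dimension, in any given degree we may replace $C$ with a perfect approximation.
\end{proof}

\section{Applications}\label{Sec: Apps}

\subsection{N\'eron Models}
\begin{proof}[Proof of Theorem~\ref{Thm: A}]
The family is projective (\cite[Prop.~4.1]{Kas13}). Its fibers are planar, because $X$ is regular and the residue field is algebraically closed. So a projection exists. Since $\chi=1$, the compactified Jacobian $\bar J$ is fine. Let $J\subset\bar J$ be the locus of line bundles. By Corollary~\ref{Cor: Classical}, it is an open subscheme of $\Pic_{X/S}$, and it is separated and of finite type. We translate it to degree $0$ using the section.

Every point of $J(\eta)$ extends to a section of the projective scheme $\bar J^{\cl}$. As $S$ is strictly henselian, this section comes from an $S$-flat sheaf with pure special fiber. Such a sheaf has depth $2$ at the closed points of the regular surface $X$, so it is a line bundle. Thus $J(S)\to J(\eta)$ is surjective.

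Kass shows that a smooth, separated, finitely presented subfunctor of the degree $0$ Picard functor, with the same generic fiber, is open in Raynaud's separated quotient (\cite[Prop.~3.6]{Kas13}). He then shows that it is the N\'eron model once $J(S)\to J(\eta)$ is surjective and the residue field is algebraically closed (proof of \cite[Thm.~3.9]{Kas13}). So $J=\Neron$.

In particular, the special fiber has a stable line bundle. By Lemma~\ref{Lemma: LineBundles}(1), Hypothesis~\ref{Hyp} holds and $J$ is narrow. Translating by a section of $J$, we may assume that $J$ contains $\calO_X$ as its origin. It then contains $\PicO$ as its identity component. Now apply Theorem~\ref{Thm: Main} with $U=J$ and with $U=\PicO$.
\end{proof}

\subsection{Simpson Jacobians}
Theorem~\ref{Thm: B} is the case $B=\Spec k$ and $U=\PicO$ of Theorem~\ref{Thm: Main}. Because Proposition~\ref{Prop: WallCrossing} allows strictly semi-stable sheaves, we also obtain a result on coarse moduli spaces. It involves no derived structure, and it extends the result of \cite{Kas17} on nodal curves.

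\begin{corollary}
Let $X$ be a reduced planar curve over an algebraically closed field of characteristic $0$. Let $M$ be the coarse moduli space of semi-stable sheaves of rank $1$, for any polarization and any degree. Then $\PicO(X)$ is the identity component of the Picard scheme of $M$, and the Poincar\'e bundle defines a fully faithful functor $D^-_{\mathrm{qc}}(\PicO(X))\to D_{\mathrm{qc}}(M)$.
\end{corollary}
\begin{proof}
We may assume $\chi>0$. Hypothesis~\ref{Hyp} holds because $D\cdot D'$ is the length of $D\cap D'$. The stack $\fM^{\sst}$ is classical (Corollary~\ref{Cor: Classical}), and $M$ is its good moduli space. The stabilizer of a closed point is the torus that scales the stable summands, and it acts trivially on $\calP_L$ when $L$ has multi-degree $0$. A vector bundle with this property descends to the good moduli space (\cite[Thm.~10.3]{Alp13}), and its cohomology is unchanged. The proof of Theorem~\ref{Thm: Main} now applies with $M$ in place of $\bar J$.
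\end{proof}

\subsection{An Example}
We end with a family that shows how far $\bar J$ can be from a classical model of the Jacobian.

\begin{example}[Quadratic twists]\label{Example}
Work over $\mathbb C$. Let $\Gamma\to C$ be a double cover of a smooth curve of genus $\gamma\geq1$, branched at $2m\geq4$ points, with involution $\iota$. The genus of $\Gamma$ is $g=2\gamma-1+m$. Let $X$ be the minimal resolution of the quotient of $\Gamma\times\Spec\mathbb C[[u]]$ by $(\iota,-1)$. This is a family over $S=\Spec\mathbb C[[u^2]]$ that satisfies the hypotheses of Theorem~\ref{Thm: A}. Its special fiber is
\[
X_0=2C+E_1+\dots+E_{2m},
\]
where the $E_i$ are disjoint smooth rational curves, each meeting $C$ transversely at one point.

Let $V$ be a stable bundle of rank $2$ on $C$ with $\chi(V)=1$. Each group $\operatorname{Ext}^1_X(V,\calO_{E_i}(-1))$ has dimension $2$. A non-zero class in each of them gives an extension
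\[
0\to\bigoplus\calO_{E_i}(-1)\to F\to V\to0,
\]
and $F$ is a sheaf on $X_0$ with the same cycle as $X_0$ and with $\chi(F)=1$. A proper subsheaf with positive Euler characteristic would map onto $V$ and split one of the $2m$ extensions. So $F$ is stable. The sheaf $F$ determines $V$, and it determines the classes up to scalars. Therefore
\[
\dim\bar J_0^{\cl}\geq(4\gamma-3)+2m=2g-1>g,
\]
and $\bar J^{\cl}$ is not flat over $S$.

No regular projective model $Y$ of the Jacobian can replace $\bar J$ in Theorem~\ref{Thm: A}. The Fourier--Mukai transform sends the structure sheaf of the zero section to $\calO$, so full faithfulness forces $H^*(\calO)$ to be the exterior algebra on $H^1(\calO)$. On the other hand, $Y$ is birational to the quotient of $\operatorname{Jac}(\Gamma)\times\Spec\mathbb C[[u]]$ by $(\iota,-1)$, which has rational singularities. Hence
\[
H^i(Y,\calO)=\Bigl({\textstyle\bigwedge^i}H^1(\Gamma,\calO)\otimes\mathbb C[[u]]\Bigr)^{\bZ/2}.
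\]
The $(-1)$-eigenspace of $\iota$ has dimension $g-\gamma\geq2$. If $e_1,e_2$ are independent vectors in it, then $e_1\wedge e_2$ lies in $H^2(Y,\calO)$, but only its multiples by $u^2$ lie in the image of $\bigwedge^2H^1(Y,\calO)$.
\end{example}

\end{document}
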